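# Rogue Waves of Every Number on Stripe Backgrounds in Multi-component Bose–Einstein Condensates with Pair Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rogue waves on stripe backgrounds of the integrable $N$-component condensate with pair transition. For $N=2$ the known rogue wave numbers are $n(n+1)/2+m(m+1)/2$, a set of density zero. We prove that one more component removes every gap. The spin-1 stripe with initial value $(a\cos kx,a\sin kx,b)$, $0<b^2<8a^2$, carries exact solutions made of any prescribed number of separated rogue waves. This follows from a law valid for all $N$. Each complex branch point of the stripe with non-real group velocity carries a root system of type $A$, $B$ or $D$, with Coxeter number $h$. Each vector $\beta$ of its long-root lattice gives solutions that split into exactly $\frac h2|\beta|^2-\operatorname{ht}\beta$ elementary rogue waves, with an error bound uniform in space and time. Explicit stationary stripes realize types $B$ and $D$ in every rank.

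## I. Introduction

Attractive Bose–Einstein condensates support rogue waves (RWs), which are localized in both space and time. A higher-order RW can split into elementary ones, but only into certain numbers of them. For the scalar nonlinear Schrödinger equation (NLS) these are the triangular numbers $T_n=n(n+1)/2$ [1].

Zhao, Ling, Qi, Yang and Yang [2] studied two components with pair transition on a cosine–sine stripe and obtained the numbers $T_n+T_m$. Their formula rests on the decoupling of that model into two scalar equations [3]. Since $4(T_n+T_m)+1=(n+m+1)^2+(n-m)^2$, and sums of two squares have density zero [4], almost all integers are missed. The first gaps are $5,8,14,17,19$. (The number $15=T_5$ only lies outside the range tabulated in [2].)

Later work related RW patterns to zeros of special polynomials, for the scalar NLS [5] and for the vector NLS without transition terms [6–10]. Scalar RWs were also built at branch points of periodic backgrounds [11]. In the language used below, all of these belong to root systems of type $A$. With three or more components, the pair-transition model no longer decouples. Its spin-1 case has known RWs on a uniform background [12,13]. We know of no earlier number law on stripes with three or more coupled components.

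In this paper we prove such a law for every $N$ (Theorem 1). We then show that a three-component stripe, which may start arbitrarily close to that of [2], carries every RW number (Theorem 2). We also obtain laws of types $B$ and $D$ on stationary stripes (Theorem 3).

Section II introduces the model and its stripes. Section III constructs the RWs and proves their splitting. Section IV determines the RW numbers, Sec. V concerns observation, and Sec. VI concludes.

## II. The coupled equations with pair transition and their stripes

For $q(x,t)\in\mathbb C^N$ we consider the Kulish–Sklyanin model [14]
$$
iq_t+\tfrac12q_{xx}+2\rho q-S\bar q=0,\qquad \rho=q^\dagger q,\quad S=q^Tq. \tag{1}
$$
The last term transfers pairs of atoms between components. For $N=2$, the change $q_2\to iq_2$ gives the model of [2]. For $N=3$, Eq. (1) is the integrable spin-1 condensate [15].

The Lax pair is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, with
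$$
U=\lambda J+Q,\qquad 2V=\lambda U-[J,Q_x]-\tfrac12[Q,[J,Q]],
$$
$$
J=\operatorname{diag}(-i,0_N,i),\qquad
Q=\sqrt2\begin{pmatrix}0&q^T&0\\-\bar q&0&-q\\0&q^\dagger&0\end{pmatrix}. \tag{2}
$$
Note that $\operatorname{tr}Q^2=-8\rho$. For a vector solution $(\varphi_1,\mathbf m,\varphi_2)$, eliminating $\mathbf m$ gives
$$
i\varphi_{1,t}+\tfrac12\varphi_{1,xx}+2\rho\varphi_1+S\varphi_2=0,\qquad
-i\varphi_{2,t}+\tfrac12\varphi_{2,xx}+2\rho\varphi_2+\bar S\varphi_1=0. \tag{3}
$$
In the coordinates $(\varphi_1+\varphi_2)/\sqrt2$, $i(\varphi_1-\varphi_2)/\sqrt2$, $\mathbf m$, the matrices $J$ and $Q$ are real and skew. We use these coordinates until Sec. IV.

A **stripe** is a solution
$$
q^0=e^{i\omega t}e^{xK+tK'}p(t),
$$
where $K,K'$ are commuting real skew matrices and $p$ has a period $\mathcal T$. It is *stationary* if $p$ is constant.

In the rotating frame $G=\exp(xK+tK'-\omega tJ)$, the Lax pair is independent of $x$ and periodic in $t$. Hence it has the solution $\Phi_0=G\Psi(t,\lambda)e^{xA}$, where $A=\lambda J+Q^0(0,0)-K$, $\Psi(0)=I$, and $\Psi(\mathcal T)$ commutes with $A$.

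Fix $\lambda_*$ with $\operatorname{Im}\lambda_*>0$. Replace $\mathcal T$ by a multiple for which $\Psi(\mathcal T,\lambda_*)$ has no negative eigenvalue. Then $B=\mathcal T^{-1}\log\Psi(\mathcal T)$ is skew and holomorphic near $\lambda_*$, and
$$
\Phi_0=P(x,t,\lambda)\,e^{xA+tB},\qquad [A,B]=0. \tag{4}
$$
Here $P^{\pm1}$ are holomorphic near $\lambda_*$ and bounded uniformly in $(x,t)$. For a stationary stripe we take $P=G$. We write the joint eigenvalues of $A,B$ as $i\mu,i\Omega$.

Let $\Pi_k(\lambda)$ be the Riesz projectors for the distinct eigenvalues of $A(\lambda_*)$. Transposition permutes them. Therefore the solution of Kato's equation $C'=\frac12\sum_k[\Pi_k',\Pi_k]C$, $C(\lambda_*)=I$, is orthogonal. It makes $C^{-1}AC$ and $C^{-1}BC$ block diagonal with constant blocks. A pair $\pm i\mu_*\ne0$ of multiplicity $d$ gives a block $\mathfrak{gl}_d$, and the eigenvalue $0$ gives a block $\mathfrak{so}_d$. To these we attach an algebra $\mathfrak s$ with Coxeter number $h$:

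- for $\mu_*\neq0$ and $d\ge2$: $\mathfrak s=\mathfrak{sl}_d$, type $A_{d-1}$, $h=d$;
- for $\mu_*=0$ and $d=2\ell+1\ge3$: $\mathfrak s=\mathfrak{so}_d$, type $B_\ell$, $h=2\ell$;
- for $\mu_*=0$ and $d=2\ell+2\ge6$: $\mathfrak s=\mathfrak{so}_d$, type $D_{\ell+1}$, $h=2\ell$.

We call $(\lambda_*,\pm\mu_*)$ a **branch point** if the curve $\det(A-i\mu)=0$ has a branch $\lambda-\lambda_*\sim c(\mu-\mu_*)^h$ with $c\ne0$. Its **velocity** is $v=d\Omega/d\mu$ at that point.

Let $e_i,f_i$ ($i\ge1$) be Chevalley generators of $\mathfrak s$, let $\theta$ be the highest root, and let $\epsilon$ be a nonzero multiple of $\lambda-\lambda_*$. Put
$$
e_0=\epsilon f_\theta,\qquad f_0=\epsilon^{-1}e_\theta,\qquad \Lambda=\sum_{i\ge0}e_i .
$$
Grade root vectors by height, and give $\epsilon$ degree $h$.

**Lemma 1.** *At a branch point, $C$ and $\epsilon$ can be normalized so that the $\mathfrak s$-component of $C^{-1}(xA+tB)C$ is*
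$$
X=z\Lambda+(\text{terms of degree}\ge2),\qquad z=x+vt. \tag{5}
$$

*Proof.* Write $X=xA^{\mathfrak s}+tB^{\mathfrak s}$. The matrix $A^{\mathfrak s}(\lambda_*)$ is nilpotent. After a constant conjugation, $A^{\mathfrak s}$ therefore equals $\sum_{i\ge0}c_ie_i$ plus terms of higher degree.

Put $\epsilon=s^h$ and conjugate by the torus element that multiplies each root vector by $s^{\rm height}$. A term of degree $k$ becomes $s^k$ times a constant. Thus the eigenvalues of $A^{\mathfrak s}/s$ tend to those of $c_0f_\theta+\sum_{i\ge1}c_ie_i$. If some $c_i$ vanished, the remaining roots would be linearly independent and this matrix would be nilpotent. That contradicts $|\mu-\mu_*|\asymp|s|$. So we may rescale all $c_i$ to $1$.

Next, $B^{\mathfrak s}(\lambda_*)$ commutes with a regular nilpotent element of positive degree, so it has positive degree too. The degree-one part of $B^{\mathfrak s}$ commutes with $\Lambda$. Its coefficients then agree on adjacent nodes of the affine Dynkin diagram, so it equals $v'\Lambda$. Finally, the eigenvalues of $B^{\mathfrak s}-v'A^{\mathfrak s}$ are $O(s^2)$, which gives $v'=d\Omega/d\mu$. ∎

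Adding an empty component changes a point of type $B_\ell$ into $D_{\ell+1}$. For $\ell=1$, the algebra $\mathfrak{so}_3$ lies diagonally in $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, so (5) holds in both factors. We count this case, $D_2$, as two branch points of type $A_1$.

## III. Rogue wave patterns on stripe backgrounds

### A. The Darboux matrix

We use the loop-group form of the Darboux transformation [16]. Let $L^0$ denote the holomorphic $\mathbb C^{N+2}$-valued germs at a given point. A *lattice* is a space $gL^0$, where $g$ is a meromorphic germ with values in $SO(N+2,\mathbb C)$.

Take lattices $L_j$ at distinct points $\lambda_j$ of the upper half-plane. Choose $\nu$ with $(\lambda-\lambda_j)^\nu L^0\subset L_j\subset(\lambda-\lambda_j)^{-\nu}L^0$. Let $W(x,t)$ be spanned by the principal parts of $(\lambda-\lambda_j)^{-\nu}\Phi_0L_j$ for all $j$. Each point contributes dimension $\nu(N+2)$.

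Choose a basis of $W(0,0)$. Multiplying by $\Phi_0$ and taking principal parts gives a basis $w_k$ of $W(x,t)$. Let $\Gamma$ be its Gram matrix for $\langle w,w'\rangle=\frac1{2\pi}\int_{\mathbb R}w^\dagger w'\,d\lambda$. Let $Y$ have the columns $\lim_{\lambda\to\infty}\lambda w_k$.

**Lemma 2.** *There is a unique rational matrix $D=I+D_1/\lambda+\cdots$ that satisfies $D(\bar\lambda)^\dagger D(\lambda)=I$ and $D\Phi_0L_j=L^0$, and is holomorphic and invertible elsewhere in the upper half-plane. It is orthogonal, and it gives a smooth solution of (1) on the whole plane:*
$$
Q=Q^0+[D_1,J]=Q^0+i[J,Y\Gamma^{-1}Y^\dagger],\qquad
\rho=\rho^0+\tfrac14\partial_x^2\ln\det\Gamma. \tag{6}
$$

*Proof.* On $W$ define $Ew=\lim\lambda w$ and $Zw=\lambda w-Ew$. Then $w(\lambda)=E(\lambda-Z)^{-1}w$. The principal value of $\int w\,d\lambda$ is $\pi iEw$, so $Z-Z^\dagger=iE^\dagger E$. It follows that $\Theta=I+iE(\lambda-Z)^{-1}E^\dagger$ satisfies
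$$
\Theta(\bar\lambda)^\dagger\Theta(\lambda)=I,\qquad \det\Theta=\frac{\det(\lambda-Z^\dagger)}{\det(\lambda-Z)} .
$$
At $\lambda_j$ we have $\Theta L^0\subset(\lambda-\lambda_j)^{-\nu}\Phi_0L_j$, and the order of the determinant forces equality. Hence
$$
D=\Theta^{-1}\prod_j\Big(\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j}\Big)^\nu
$$
has the required properties. Also $D_1=-iY\Gamma^{-1}Y^\dagger$ up to a scalar matrix. Uniqueness follows from Liouville's theorem. The lattices are self-dual, so uniqueness gives $(D^T)^{-1}=D$. Smoothness follows from $\Gamma>0$.

Put $\Phi=D\Phi_0$. Since $\Phi L_j=L^0$ for all $(x,t)$, the matrices $U=\Phi_x\Phi^{-1}$ and $V=\Phi_t\Phi^{-1}$ have no poles at $\lambda_j$, nor by symmetry at $\bar\lambda_j$. Thus $U=\lambda J+Q$ and $2V=\lambda U+V_0$, with $Q$ as in (6). The zero-curvature equation fixes the off-diagonal blocks of $V_0$. The relation $F^3+F=O(\lambda^{-3})$ for $F=2V/\lambda^2$, inherited from the background, fixes its diagonal blocks. Both agree with (2), so $q$ solves (1).

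The $\lambda^{-1}$ term of $D_x+DU^0=UD$ gives
$$
\operatorname{tr}JD_{1,x}=\operatorname{tr}J(QD_1-D_1Q^0)=\tfrac12\operatorname{tr}\big(Q^2-(Q^0)^2\big)=-4(\rho-\rho^0).
$$
From $\partial_xw_k=(JZ+Q^0)w_k$ we get $\Gamma_x=iY^\dagger JY$. Hence $\partial_x\ln\det\Gamma=-\operatorname{tr}JD_1$, which proves the density formula. ∎

### B. The hierarchy at a branch point

Let $|i\rangle$ be the highest vectors of the fundamental modules of the affine algebra of $\mathfrak s$. Let $\mathcal V$ be the module generated by $|0\rangle$. Let $M$ be the lattice spanned by the long roots, with $|\theta|^2=2$. We quote three standard facts.

**(F1)** [17] The module $\mathcal V$ is graded by depth, the number of factors $f_i$ applied to $|0\rangle$. Depth one is spanned by $f_0|0\rangle$. An element of degree $k$ lowers depth by $k$. The extremal vectors $\xi_\beta$, the Weyl images of $|0\rangle$, are indexed by $\beta\in M$ and have depth
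$$
\mathcal N(\beta)=\tfrac h2|\beta|^2-\operatorname{ht}\beta . \tag{7}
$$
This quantity is called the atomic length in [18].

**(F2)** [19] The loop-group orbit of $[\,|0\rangle]$ in $\mathbb P(\mathcal V)$ is the affine Grassmannian of the simply connected group of $\mathfrak s$. It is the disjoint union of Schubert cells $\mathcal X_\beta$, whose closures are projective varieties. Each point of $\mathcal X_\beta$ is represented by $\xi=\xi_\beta+(\text{smaller depth})$.

**(F3)** [19,20] The map $[g|0\rangle]\mapsto gL^0$ is a morphism on each cell closure. It pulls the Plücker bundle back to $\mathcal O(2\iota)$, where $2\iota$ is the Dynkin index of $\mathbb C^{N+2}$. Here $\iota=2$ for type $B_1$ and $\iota=1$ otherwise.

To $\xi=g|0\rangle$ we attach the lattice $L=CgL^0$. Branch points over the same $\lambda_*$ have commuting algebras, and we multiply their elements $g$. The remaining part of $C^{-1}(xA+tB)C$ commutes with $g$, so
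$$
\Phi_0L=PC\,e^XgL^0 . \tag{8}
$$
The dynamics thus reduces to the motion of the point $[e^X\xi]$.

**Lemma 3.** *For $[\xi]\in\mathcal X_\beta$, the polynomial $\tau(\zeta)=\langle0|e^{\zeta\Lambda}\xi$ has degree exactly $\mathcal N(\beta)$. Every cell contains points for which all zeros of $\tau$ are simple.*

These are polynomial Drinfeld–Sokolov tau functions [21]. The proof combines the minor identity of [22] with the reproduction argument of Mukhin and Varchenko [23].

*Proof.* Put $\tau_i=\langle i|e^{\zeta\Lambda}g|i\rangle$ and $\tilde\tau_i=\langle i|e^{\zeta\Lambda}gf_i|i\rangle$. Let $(a_{ij})$ be the affine Cartan matrix. The highest vectors $|i\rangle\wedge f_i|i\rangle$ and $\bigotimes_{j\ne i}|j\rangle^{\otimes(-a_{ji})}$ have the same weight, so they generate isomorphic integrable modules. Comparing their highest matrix coefficients, and using $\langle i|\Lambda=\langle i|e_i$, gives
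$$
\tau_i\tilde\tau_i'-\tau_i'\tilde\tau_i=\prod_{j\ne i}\tau_j^{-a_{ji}} . \tag{9}
$$

Right multiplication of $g$ by the reflection $s_i$ replaces $\tau_i$ by $\pm\tilde\tau_i$ and keeps the other $\tau_j$. By (9) and induction, no $\tau_i$ vanishes identically when $g$ is a Weyl element. Hence $\Lambda^{\mathcal N(\beta)}\xi_\beta\neq0$, and (F2) gives the degree.

Now take a reduced word $s_{i_1}\cdots s_{i_r}$ carrying $|0\rangle$ to $\xi_\beta$. Put $g=e^{c_1f_{i_1}}\cdots e^{c_rf_{i_r}}$ with all $c_k\ne0$. By the Bruhat decomposition, $[g|0\rangle]\in\mathcal X_\beta$. We choose the $c_k$ successively so that $\prod_j\tau_j$ has simple zeros, starting from $\tau_j=1$.

Appending $e^{cf_i}$ changes only $\tau_i$, into $\tau_i+c\tilde\tau_i$. By (9) and the induction hypothesis, $\tau_i$ and $\tilde\tau_i$ have no common zero. So for all but finitely many $c$, the new polynomial is nonzero at every zero of the other $\tau_j$. Its own zeros are then simple, again by (9). ∎

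### C. One rogue wave

The cell $\mathcal X_\theta$ has $\mathcal N=1$ and consists of the vectors $\xi=f_0|0\rangle-z_s|0\rangle$, $z_s\in\mathbb C$. By (5),
$$
e^X\xi=u|0\rangle+f_0|0\rangle=u\,e^{f_0/u}|0\rangle,\qquad u=z-z_s. \tag{10}
$$
We call the resulting solution the **elementary RW** centred at $z_s$.

For $\iota=1$ it has a short closed form. The matrix $e_\theta$ then has rank two and square zero. So the lattice (8) is $\big(I+\mathcal E/[u(\lambda-\lambda_*)]\big)L^0$, where
$$
\mathcal E=F\varsigma F^T,\qquad \varsigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad F(\lambda)^TF(\lambda)=0,
$$
and $F$ is $PC$ times a constant two-column matrix. At $\lambda_*$ write $F^T\partial_\lambda F=c\varsigma$. Put $\hat u=u-c$ and $\eta=\operatorname{Im}\lambda_*$.

The matrix $D$ has a simple pole at $\lambda_*$ with residue $HF^T$, and the conjugate pole at $\bar\lambda_*$. The lattice condition reads $\hat uH+F\varsigma+\bar HF^\dagger F\varsigma/(2i\eta)=0$. Solving this together with its conjugate gives
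$$
D_1=\frac{[\bar{\mathcal E},\mathcal E]/(2i\eta)-\bar{\hat u}\,\mathcal E-\hat u\,\bar{\mathcal E}}{|\hat u|^2+\delta^2},\qquad
\delta^2=\frac{\det F^\dagger F}{4\eta^2}, \tag{11}
$$
with all matrices evaluated at $\lambda_*$.

### D. Many rogue waves

For $R\ge1$, let $R^{-\mathsf d}$ multiply vectors of depth $k$ by $R^{-k}$. This torus action preserves each cell. It plays the role of the large internal parameters of [5].

**Theorem 1.** *Take distinct branch points of a stripe, with non-real velocities $v_j$. Choose any $\beta_j\in M_j$ and $[\xi_j]\in\mathcal X_{\beta_j}$, and put $\mathcal N_j=\mathcal N(\beta_j)$. The solution (6) has the following properties.*

*(i) It is localized: $|q-q^0|\le {\rm const}/(1+|x|+|t|)$.*

*(ii) For each $t$, as $x\to\pm\infty$,*
$$
\rho-\rho^0=-x^{-2}\sum_j\iota_j\mathcal N_j+O(x^{-3}). \tag{12}
$$

*(iii) The $\xi_j$ can be chosen so that the equations $\langle0|e^{(x+v_jt)\Lambda}\xi_j=0$ define $\mathcal N=\sum_j\mathcal N_j$ distinct points $(x_s,t_s)$. For any such choice, the solution $q^R$ built from the vectors $R^{-\mathsf d}\xi_j$ satisfies*
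$$
\sup_{(x,t)\in\mathbb R^2}\Big|q^R-q^0-\sum_{s=1}^{\mathcal N}\big(q^{(s)}-q^0\big)\Big|=O(R^{-1}), \tag{13}
$$
*where $q^{(s)}$ is an elementary RW centred at $R(x_s,t_s)+O(1)$.*

*Proof.* By (6), $q-q^0$ is a fixed linear function of the orthogonal projector onto $W$. The jets of $(PC)^{\pm1}$ are uniformly bounded, and the cell closures are compact. By (8) and (F3), $q-q^0$ is therefore a Lipschitz function of the points $[e^{X_j}\xi_j]$, uniformly in $(x,t)$. It vanishes when all these points equal $[\,|0\rangle]$. It suffices to follow each point separately, and we drop $j$ while doing so.

(i) By (5) and Lemma 3,
$$
e^X\xi=c\,z^{\mathcal N(\beta)}|0\rangle+O\big((1+|x|+|t|)^{\mathcal N(\beta)-1}\big),\qquad c\ne0 .
$$
Since $v$ is not real, $|z|\asymp|x|+|t|$. This proves (i).

(ii) The determinant $\det\Gamma$ is the squared norm of $w_1\wedge w_2\wedge\cdots$, and the frame $G$ does not change it. In the rotating frame this vector is $e^{\gamma x}$ times a polynomial vector in $x$ with no complex zero. The degree of that polynomial is the Plücker degree of the curve $x\mapsto W$.

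Each curve $x\mapsto[e^{X_j}\xi_j]$ has degree $\mathcal N_j$, by the proof of (i). By (F3), the Plücker degree is $2\sum\iota_j\mathcal N_j$. Thus $\det\Gamma$ is an exponential times a polynomial of degree $4\sum\iota_j\mathcal N_j$, and (6) gives (12).

(iii) Choose simple zeros by Lemma 3. Replacing $\xi_j$ by $e^{c_j\Lambda}\xi_j$ translates them, so all the points can be made distinct.

Put $\zeta=z/R$. By (5),
$$
e^XR^{-\mathsf d}\xi=R^{-\mathsf d}\exp(\zeta\Lambda+R^{-1}\Xi)\,\xi .
$$
Here $\Xi$ has degree at least two and is real-linear in $\zeta$, with coefficients bounded for $R\ge1$. For large $|\zeta|$, the argument of (i) puts this point within $O(1/(R|\zeta|))$ of $[\,|0\rangle]$.

For bounded $\zeta$, the vector equals
$$
\tau_R|0\rangle+R^{-1}\kappa_Rf_0|0\rangle+O(R^{-2}).
$$
Since $\Lambda f_0|0\rangle=|0\rangle$, we have $\tau_R=\tau+O(1/R)$ and $\kappa_R=\tau'+O(1/R)$, together with all real derivatives. Outside small fixed discs about the zeros $\zeta_s$ of $\tau$, the point is again within $O(1/R)$ of $[\,|0\rangle]$.

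In each disc, the implicit function theorem gives one zero $z_s/R=\zeta_s+O(1/R)$ of $\tau_R$. With $u=z-z_s$, Taylor's formula shows that the vector is proportional to
$$
u\Big(1+O\big(\tfrac{1+|u|}R\big)\Big)|0\rangle+f_0|0\rangle+O(1/R).
$$
Its projective distance from (10) is at most a constant times
$$
\frac{|u|(1+|u|)}{R(1+|u|^2)}+\frac1R=O(1/R).
$$
Hence $q^R=q^{(s)}+O(1/R)$ in the region corresponding to the $s$-th disc, and $q^R=q^0+O(1/R)$ outside these disjoint regions. By (10), $q^{(s)}-q^0=O(1/R)$ outside its own region. This proves (13). ∎

By (12), no elementary RW is trivial. Up to symmetries of the stripe, the elementary RWs of a branch point form a compact family. Their sizes are therefore bounded below independently of $R$, so (13) is a true count.

For $\iota=1$, the polynomial factor of $\det\Gamma$ for an elementary RW is quartic. By (11) it can vanish only at the two conjugate zeros of $|\hat u|^2+\delta^2$. Hence
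$$
\rho=\rho^0+\tfrac12\partial_x^2\ln(|\hat u|^2+\delta^2).
$$
On a stationary stripe $c$ and $\delta$ are constants, and the total density has a single peak, of height $\rho^0+\delta^{-2}$.

**Completeness among rational Darboux matrices.** Suppose that every block other than $\mathfrak{gl}_1,\mathfrak{so}_1,\mathfrak{so}_2$ in the upper half-plane is a branch point. This holds for all stripes in Sec. IV. Then the construction gives every matrix $D$ of Lemma 2 that is rational in $x$ in the rotating frame and tends to $I$ as $x\to\infty$.

Indeed, rationality leaves only one exponential in the Plücker vector of $e^{xA}L_j$. So $L_j$ is invariant under the semisimple part of multiplication by $A$ on jets, and it is the direct sum of its parts in the Riesz blocks. Each part tends to the standard lattice, and so lies in the connected component of that lattice. This component is a point for the three abelian blocks, and is the Grassmannian of (F2) otherwise.

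## IV. Rogue wave numbers on oscillating and stationary stripes

For types $A_1$ and $B_1$, Eq. (7) gives $2n^2-n$ with $n\in\mathbb Z$. These are exactly the triangular numbers. Type $A$ in general gives the counts familiar from the vector NLS [7,8].

For $B_\ell$ and $D_{\ell+1}$ with $\ell\ge2$, the lattice $M$ consists of the integer vectors with even coordinate sum. The $i$-th unit vector has height $i$. Thus
$$
B_\ell:\ \ \mathcal N=\sum_{i=1}^{\ell}(\ell n_i^2-in_i),\qquad
D_{\ell+1}:\ \ \mathcal N=\sum_{i=0}^{\ell}(\ell n_i^2-in_i). \tag{14}
$$
The substitution $n_\ell\to1-n_\ell$ changes the parity of the sum and preserves $\mathcal N$. So all $n_i\in\mathbb Z$ are allowed in (14).

We now exhibit stripes that have these branch points, using the basis of (2). Write $\mathbf e(\vartheta)=(\cos\vartheta,\sin\vartheta)$.

### A. Every number with three components

**Theorem 2.** *Let $N=3$, $a,b,k>0$ and $b^2<8a^2$. The initial value $(a\cos kx,a\sin kx,b)$ generates a stripe with branch points of types $A_1,A_1,B_1$, all with non-real velocities. Its RW numbers are*
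$$
\frac{l(l+1)}2+\frac{m(m+1)}2+\frac{n(n+1)}2,\qquad l,m,n\ge0, \tag{15}
$$
*and every non-negative integer occurs.*

*Proof.* **Periodicity.** Put $q^0=(p_1\mathbf e(kx),p_3)$. Then
$$
i\dot p_1=(\tfrac12k^2-2\rho)p_1+S\bar p_1,\qquad i\dot p_3=-2\rho p_3+S\bar p_3 .
$$
The quantities $\rho=a^2+b^2$ and $\mathcal H=k^2|p_1|^2+|S|^2=k^2a^2+\rho^2$ are conserved. Since $|S|\le\rho$, we have
$$
|p_1(t)|^2\ge a^2 . \tag{16}
$$

Modulo the common phase, this is a Hamiltonian flow on a sphere. It has three kinds of equilibria:

- $p_1=0$, with $\mathcal H=\rho^2$;
- $p_3=0$, with $\mathcal H=\rho^2+k^2\rho$;
- $p_1/p_3$ imaginary and $|p_3|^2-|p_1|^2=k^2/4$, with $\mathcal H=\rho^2-4|p_1|^4$.

Our level contains none of them. The orbit is therefore closed, and $q^0$ is a stripe.

**Branch points.** Take a Bloch solution with $\varphi=(\varphi_1,\varphi_2)\propto e^{i\mu x}$ and $y=\mu^2\ne0,k^2$. The middle rows of the $x$-equation give
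$$
\mathbf m=\sqrt2\,i\mu\Big(\frac{\bar p_1\varphi_1+p_1\varphi_2}{y-k^2}\big(\mathbf e+\tfrac{ik}\mu\mathbf e'\big),\ \frac{\bar p_3\varphi_1+p_3\varphi_2}{y}\Big).
$$
The outer rows then become
$$
\mu\begin{pmatrix}\alpha&-2\sigma\\2\tilde\sigma&-\alpha\end{pmatrix}\varphi=-\lambda\varphi,\qquad
\alpha=1-\frac{2|p_1|^2}{y-k^2}-\frac{2|p_3|^2}y,\qquad
\sigma=\frac{p_1^2}{y-k^2}+\frac{p_3^2}y, \tag{17}
$$
where $\tilde\sigma$ is $\sigma$ with $p_1,p_3$ conjugated. At $t=0$ this yields the curve
$$
\lambda^2=y-4b^2-\frac{4a^2y}{y-k^2}. \tag{18}
$$
It accounts for four eigenvalues of $A$, and the fifth is zero.

The derivative of the right side is $1+4a^2k^2/(y-k^2)^2$. It is nonzero at $y=0$, so $\lambda_*=2ib$ is a branch point of type $B_1$. It has simple zeros at $y=k^2\pm2iak$. These give two points of type $A_1$, with $\lambda_*^2=k^2-4\rho\pm4iak$.

**Velocities.** By (3),
$$
\dot\varphi=-i\begin{pmatrix}y/2-2\rho&-S\\ \bar S&2\rho-y/2\end{pmatrix}\varphi .
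$$
Let $\varphi^\pm$ be the Floquet solutions for generic points $(\pm\lambda,\mu)$ of (18), evaluated at $x=0$. Their determinant $\mathcal W$ is a nonzero constant. With $\sigma_3=\operatorname{diag}(1,-1)$, the last equation and (17) give
$$
\frac d{dt}\det(\partial_y\varphi^+,\varphi^-)=-\frac i2\det(\sigma_3\varphi^+,\varphi^-)=\frac{i\mu\alpha}{2\lambda}\mathcal W .
$$
Over one period, $\det(\partial_y\varphi^+,\varphi^-)$ increases by $i\mathcal T\mathcal W\,d\Omega/dy$. Writing $\langle\cdot\rangle$ for the time average, we obtain
$$
v=2\mu\,\frac{d\Omega}{dy}=\frac{y\langle\alpha\rangle}{\lambda}.
$$
This extends to the branch points by continuity. At $y=0$ it gives $v=i\langle|p_3|^2\rangle/b$, which is not real.

At $y=k^2+2iak$ it gives $v=(\gamma_1+i\gamma_2)/\lambda_*$, where by (16)
$$
\gamma_1=k^2-2\rho,\qquad \gamma_2=2ak+\frac ka\langle|p_1|^2\rangle\ge3ak .
$$
Suppose $v$ were real. Then $\lambda_*^2$ would be a positive multiple of $(\gamma_1+i\gamma_2)^2$. This forces $\gamma_1>0$ and
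$$
k^2-4\rho=2ak\Big(\frac{\gamma_1}{\gamma_2}-\frac{\gamma_2}{\gamma_1}\Big)\le\frac23\gamma_1-\frac{6a^2k^2}{\gamma_1}.
$$
Multiplying by $3\gamma_1$ and rearranging gives
$$
(k^2-4\rho)^2+2k^2(8a^2-b^2)\le0,
$$
a contradiction. The remaining point has velocity $-\bar v$.

Theorem 1 now gives (15). By Gauss's theorem, every non-negative integer is a sum of three triangular numbers [4]. ∎

For example, $5=3+1+1$, $8=6+1+1$ and $14=10+3+1$. The same solutions exist for all $N\ge3$, with the additional components empty. Removing the third component leaves the two $A_1$ points and recovers the formula of [2].

A $B_1$ wave has weight two in (12), so one could count it as a bound pair. The count then becomes $T_l+T_m+2T_n$. This also takes every value, by a theorem of Liouville [4].

### B. Stationary stripes of every rank

Choose $a>0$, distinct real numbers $\chi_1,\dots,\chi_r$, and $b_1,\dots,b_r>0$. Put $k_j=(\chi_j^2+4a^2)^{1/2}$ and $\vartheta_j=k_j(x+\chi_jt/2)$. For $N=2r+1$ define
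$$
q^0=e^{i\omega t}(\mathbf q_1,\dots,\mathbf q_r,b_0),\qquad
\mathbf q_j=b_j\Big[i\mathbf e(\vartheta_j)-\frac{\chi_j}{k_j}\mathbf e'(\vartheta_j)\Big], \tag{19}
$$
with $b_0=a\big(1+4\sum_{j\ge1}b_j^2/k_j^2\big)^{1/2}$ and $\omega=2\rho-a^2$.

Here $\rho$ is constant and $S=a^2e^{2i\omega t}$. Each component $u$ of $e^{-i\omega t}q^0$ solves $iu_t+\frac12u_{xx}+a^2(u-\bar u)=0$. So (19) is a stationary stripe. For $N=3$ it is a continuous wave of the kind studied in [24].

**Theorem 3.** *Let $\ell_0,\dots,\ell_s$ be positive integers with sum $r+1$. Some stripe (19) has branch points of types $B_{\ell_0},A_{\ell_1},\dots,A_{\ell_s}$, all with non-real velocities. For $N=2r+2$, the same holds with $D_{\ell_0+1}$ in place of $B_{\ell_0}$. The resulting RWs are rational in $(x,t)$ in the rotating frame.*

*Proof.* Introduce a parameter $\chi$ by
$$
\mu^2=\chi^2+4a^2,\qquad \lambda=\chi-\sum_{j=1}^r\frac{4b_j^2}{\chi-\chi_j}. \tag{20}
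$$
Substitution shows that the $x$-equation is solved by $e^{i\mu x}$ times the vector
$$
\varphi_{1,2}=\tfrac12(\mu\mp\chi)e^{\pm i\omega t},\qquad m_N=\sqrt2\,ib_0,
$$
$$
\mathbf m_j=-\frac{\sqrt2\,b_j}{\chi-\chi_j}\Big[\mu\,\mathbf e(\vartheta_j)+\frac{i(4a^2+\chi\chi_j)}{k_j}\,\mathbf e'(\vartheta_j)\Big].
$$
The difference of the outer rows is the formula for $\lambda$, and their sum is the formula for $b_0$. For generic $\lambda$ this gives $2r+2$ distinct eigenvalues of $A$, and the last eigenvalue is zero. Equation (3) gives $\Omega=\mu\chi/2$. Hence
$$
v=\chi+2a^2/\chi .
$$
For $\operatorname{Im}\chi>0$, this is non-real unless $|\chi|^2=2a^2$.

When $\operatorname{Im}\lambda>0$, all $r+1$ roots $\chi$ of (20) lie in the upper half-plane. There the map $\chi\mapsto\mu^2$ is injective with nonzero derivative. Consequently:

- a zero $\chi_*\ne2ia$ of $\lambda'(\chi)$ of order $\ell$ gives type $A_\ell$;
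- the point $\chi=2ia$ gives type $B_\ell$ if $\lambda'$ vanishes there to order $\ell-1\ge0$.

By Heins's theorem [25], any $r$ points of the disc, with multiplicities, are the critical points of a Blaschke product of degree $r+1$. Transfer this product to the half-plane and compose it with a real Möbius map so that it is $\chi+O(1/\chi)$ at infinity. It then has the form (20). Prescribe multiplicity $\ell_0-1$ at $2ia$, and multiplicities $\ell_1,\dots,\ell_s$ at other points off the circle $|\chi|^2=2a^2$. For even $N$, add an empty component.

Rationality follows from (8), since $P=G$ and $e^X$ acts polynomially on jets. ∎

The case $\ell_0=\ell=r+1$ is explicit. As for the vector NLS [7,8], take $\chi_j=2a\cot(\pi j/\ell)$, and put $b_j=k_j/2$. Comparing poles and residues gives
$$
\frac{\lambda-2ia\ell}{\lambda+2ia\ell}=\Big(\frac{\chi-2ia}{\chi+2ia}\Big)^\ell .
$$

For $r=1$ and $\chi_1=0$, the stripe is
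$$
q^0=e^{i\omega t}\big(ib\cos2ax,\ ib\sin2ax,\ \sqrt{a^2+b^2}\big), \tag{21}
$$
with critical point $\chi=2ib$. At $b=a$ it has type $B_2$, and (14) becomes
$$
\mathcal N=\frac{n(n+1)}2+2m(m+1).
$$
Five RWs appear at $n=m=1$. By (9), their positions are the zeros of a primitive of $(\zeta^2+c)^2$, up to translation. For $c=0$ they form a pentagon with an empty centre.

With an empty fourth component the type is $D_3$, and
$$
8\mathcal N+5=(4n_0)^2+(4n_1-1)^2+(4n_2-2)^2 .
$$
Every number $8\mathcal N+5$ is a sum of three squares [4]. Their residues modulo $8$ must be $0,1,4$, so they have the displayed form. A single hierarchy therefore contains every RW number. Table I collects the simplest cases.

**Table I.** RW numbers on stripes with at most four components.

| $N$ | Stripe | Types | RW number | First gaps |
|---|---|---|---|---|
| 2 | Ref. [2] | $A_1,A_1$ | $T_n+T_m$ | 5, 8, 14, 17 |
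| 3 | Eq. (21), $b=a$ | $B_2$ | $T_n+4T_m$ | 2, 8, 9, 11 |
| 3 | Theorem 2 | $A_1,A_1,B_1$ | $T_l+T_m+T_n$ | none |
| 4 | Eq. (21), $b^2\ne a^2,a^2/2$ | $A_1,A_1,A_1$ | $T_l+T_m+T_n$ | none |
| 4 | Eq. (21), $b=a$ | $D_3$ | $2l^2+T_n+4T_m$ | none |

## V. Prospects for observing these excitations

For $N=3$, the hyperfine amplitudes are $\psi_0=q_3$ and $\psi_{\pm1}=(iq_1\pm q_2)/\sqrt2$. Pair transition is then the spin-exchange collision $(0,0)\leftrightarrow(+1,-1)$. Equation (1) requires equal attractive density and spin couplings [15].

The stripe of Theorem 2 starts from
$$
\psi_0=b,\qquad \psi_{\pm1}=\frac{ia}{\sqrt2}\,e^{\mp ikx}.
$$
The wave number is arbitrary, and any initial fraction strictly between $0$ and $8/9$ in the state $\psi_0$ is allowed. The populations therefore need no fine tuning. Equation (6) gives the density and phase profiles to be imprinted. Equation (12) shows that the weighted count is encoded in one density profile, even when the RWs overlap.

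These are statements about exact solutions. We have not studied their sensitivity to noise or to departures from the integrable couplings.

## VI. Conclusion and discussion

The formula $T_n+T_m$ of [2] is the case of two $A_1$ branch points in the general law $\sum_j\big(\frac{h_j}2|\beta_j|^2-\operatorname{ht}\beta_j\big)$. Pair transition also produces branch points of types $B$ and $D$ in every rank. For every lattice vector, the solutions split into the predicted number of elementary RWs, and the simple zeros needed for this are proved to exist. Three components already give every RW number on one fixed stripe.

Our completeness statement covers rational Darboux matrices only. We have not shown that every localized solution on these stripes arises in this way. Stripes with quasi-periodic populations also remain to be treated.

## References

1. D. J. Kedziora, A. Ankiewicz and N. Akhmediev, Phys. Rev. E **88**, 013207 (2013).
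2. L.-C. Zhao, L. Ling, J.-W. Qi, Z.-Y. Yang and W.-L. Yang, arXiv:1702.07130.
3. Q-H. Park and H. J. Shin, Phys. Rev. E **59**, 2373 (1999).
4. L. E. Dickson, *History of the Theory of Numbers*, Vol. II, Chs. I, VI and VII.
5. B. Yang and J. Yang, arXiv:2101.00383; arXiv:2504.01777.
6. B. Yang and J. Yang, arXiv:2208.03214.
7. G. Zhang, L. Ling and Z. Yan, J. Nonlinear Sci. **31**, 81 (2021).
8. G. Zhang, P. Huang, B.-F. Feng and C. Wu, arXiv:2211.05603.
9. Z. Deng, H. Lin and L. Ling, arXiv:2604.26757.
10. C. Wu and G. Zhang, arXiv:2607.29027; H. Chen, D. Wu, C. Wu and G. Zhang, arXiv:2609.14457.
11. J. Chen and D. E. Pelinovsky, Proc. R. Soc. A **474**, 20170814 (2018); B.-F. Feng, L. Ling and D. A. Takahashi, Stud. Appl. Math. **144**, 46 (2020).
12. Z. Qin and G. Mu, Phys. Rev. E **86**, 036601 (2012).
13. S. Li, B. Prinari and G. Biondini, Phys. Rev. E **97**, 022221 (2018).
14. P. P. Kulish and E. K. Sklyanin, Phys. Lett. A **84**, 349 (1981); A. P. Fordy and P. P. Kulish, Commun. Math. Phys. **89**, 427 (1983).
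15. J. Ieda, T. Miyakawa and M. Wadati, Phys. Rev. Lett. **93**, 194102 (2004).
16. V. E. Zakharov and A. V. Mikhailov, Commun. Math. Phys. **74**, 21 (1980); C.-L. Terng and K. Uhlenbeck, Commun. Pure Appl. Math. **53**, 1 (2000).
17. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge, 1990), Chs. 6, 10 and 12.
18. N. Chapelier-Laget and T. Gerber, *Atomic length in Weyl groups*, preprint (2022).
19. S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory* (Birkhäuser, 2002), Chs. VII and XIII.
20. S. Kumar, M. S. Narasimhan and A. Ramanathan, Math. Ann. **300**, 41 (1994).
21. M. Cafasso, A. du Crest de Villeneuve and D. Yang, arXiv:1709.07309.
22. S. Fomin and A. Zelevinsky, J. Amer. Math. Soc. **12**, 335 (1999).
23. E. Mukhin and A. Varchenko, Commun. Contemp. Math. **6**, 111 (2004).
24. R. S. Tasgal and Y. B. Band, arXiv:1212.2082.
25. M. Heins, Nagoya Math. J. **21**, 1 (1962).
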